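\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Large deviation principle for supercritical Crump-Mode-Jagers processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a supercritical branching population whose individuals lead i.i.d.\ lives and reproduce according to a general point process. Averages over such a population converge, and their typical fluctuations are now well understood. In this paper, we find the exponential order of the probability that an average stays away from its limit. Under exponential moment and mild non-degeneracy assumptions, we prove a large deviation principle whose speed is the size of the population. The rate function is convex. It is described by the blow-up threshold of a nonlinear renewal equation, and by a relative entropy under a balance constraint. We then determine its behaviour near its zero. When the Malthusian equation has secondary roots of real part $\kappa\alpha$ with $\kappa>\frac12$, where $\alpha$ is the Malthusian parameter, the usual exponent $2$ is replaced by $1/(1-\kappa)$. The results apply to splitting trees and to their frequency spectrum.
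\end{abstract}

\section{Introduction}

This work deals with a population in which individuals lead independent and identically distributed lives. Each of them gives birth at the ages of a point process $\xi$. Let $Z_t$ be the number of individuals born by time $t$. Most quantities of interest have the form $Z^\varphi_t$, a sum over the population of a score $\varphi$ called a \emph{characteristic}. Examples are the number of living individuals, the age distribution, the number of subtrees of a given shape and the number of alleles of a given frequency. These are the Crump-Mode-Jagers (CMJ) processes \cite{J75}, which are used in demography, cell kinetics and epidemiology.

In the supercritical case, $Z_t$ grows like $e^{\alpha t}$, and Nerman \cite{N} showed that $Z_t^\varphi/Z_t$ converges to a constant $\bar\varphi$ on the survival event. For multitype Galton-Watson and Markov branching processes, the second order goes back to Kesten and Stigum \cite{KS} and Athreya \cite{A69}. Henry \cite{H} obtained a central limit theorem for \emph{splitting trees}, where births are Poissonian and lifetimes are arbitrary. Janson \cite{Ja} treated the lattice case. Iksanov, Kolesko and Meiners \cite{IKM} then proved a general theorem, since extended to several types \cite{KKM} and to characteristics depending on descendants \cite{BC}. In these results, the order of the error depends on the position of the complex roots of the Malthusian equation with respect to the line $\re z=\alpha/2$.

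Our purpose is to establish the third classical limit theorem for these processes, the large deviation principle. For Galton-Watson processes, Athreya \cite{A94} and Athreya and Vidyashankar \cite{AV} gave supergeometric upper bounds, conditionally on the population not being too small. Ney and Vidyashankar \cite{NV} studied conditional large deviations for the ratio of two successive generations. Large deviation principles are also known for some Markovian growth schemes, such as urns \cite{F,BWZ} and affine preferential attachment \cite{CS}, and for Markov chains indexed by critical trees \cite{DMS}. The large deviations along ancestral lines of \cite{GB} concern a different scale, with speed $t$. To our knowledge, no principle at speed $e^{\alpha t}$ was available for general CMJ processes, or even for splitting trees.

We prove such a principle for $Z^\varphi_t/Z_t$. The characteristic may depend on all descendants. No assumption is made on the roots, and the intensity of $\xi$ may be singular. For characteristics depending on a single life, we identify the rate function with an entropy, and we show that the transition at $\alpha/2$ appears in it as a change of exponent.

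The existence of the principle comes from a subadditivity argument, in the tradition of Lanford and of Bahadur and Zabell (see \cite[Chapter 6]{DZ}). A CMJ population is not a sum of identically distributed pieces, but we show that it can be forced to become one at a negligible cost. The entropy formula is an analogue, with ages in place of types, of the formulas for pair empirical measures in \cite{DZ,DMS}. The last step compares the logarithmic Laplace transform of $Z_t^\varphi$ with the solution of a linear renewal equation. The singularity that we find is of the kind discovered by M\"uller-Hartmann and Zittartz \cite{MZ} for the Ising model on a tree.

Section \ref{sec:model} presents the model, some renewal theory and two lemmas on exponential moments. The theorems are stated in Section \ref{sec:results}, and the method is outlined in Section \ref{sec:strategy}. Section \ref{sec:est} collects estimates on the population. The theorems are proved in Sections \ref{sec:ldp} to \ref{sec:crit}, and Section \ref{sec:split} deals with splitting trees.

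\section{General branching processes and preliminary results}
\label{sec:model}

Throughout the paper, functions of time or age vanish on $(-\infty,0)$ unless otherwise stated. For a measure $\Gamma$, we write $\Gamma\star g(t)=\int g(t-s)\Gamma(ds)$. A hat denotes the Laplace transform. The letter $C$ stands for a constant which may change from line to line.

\subsection{The model}

A \emph{life} is a point $\omega$ of a standard Borel space $\Omega$ with law $P$. It determines a locally finite point process $\xi$ on $(0,\infty)$, whose points $X_1\le X_2\le\cdots$ are the ages at childbearing. We set $X_1=\infty$ if there is no child. The population starts from one individual born at time $0$. Each individual $v$ has an independent life $\omega_v$, and we denote its birth time by $S_v$. Let $\mu=\E\xi$. The following assumptions are always in force.
\begin{itemize}
\item[(A1)] $\mu(\R_+)>1$, and $\sup_{a}\mu[a,a+\delta]\to0$ as $\delta\to0$.
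\item[(A2)] $B(r):=\sup_a\E\, e^{r\xi[a,a+1]}$ is finite for all $r>0$.
\item[(A3)] $c(t):=-\log P(X_1>t)=\mathcal O(e^{\alpha t/2})$.
\end{itemize}
Here $\alpha>0$ is the Malthusian parameter, defined by $\hat\mu(\alpha)=1$. It exists because $\hat\mu$ is finite on $\{\re z>0\}$ by (A2). We put $\beta=-\hat\mu'(\alpha)$.

If $\mu$ is finite, the second part of (A1) only says that $\mu$ has no atom. Assumption (A3) holds as soon as an individual may remain childless, and also when the first birth can be delayed at a moderate cost. The assumptions cover all supercritical splitting trees. They exclude lattice processes, heavy-tailed litters and conservative fragmentations.

A \emph{characteristic} $\varphi(t)$ is a measurable $\R^d$-valued function of the age $t$ and of the lives of an individual and of its descendants. It is \emph{individual} if it does not depend on the lives of the descendants. Writing $\varphi_v$ for the same function evaluated on the subtree of $v$, we set
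\[
Z_t^\varphi=\sum_v\varphi_v(t-S_v).
\]
A constant $\lambda$ is identified with the characteristic $\lambda\one_{t\ge0}$, so that $Z_t=Z^1_t$.

The \emph{coming generation} $\mathcal C_s$ is the set of individuals born after $s$ whose mother is born by time $s$. Given the lives of the individuals born by time $s$, the members of $\mathcal C_s$ start independent copies of the population \cite{J89}. We use the following form of the law of large numbers. Its $x\log x$ condition follows from (A2).

\begin{thm}[Nerman \cite{N}]
\label{thm:nerman}
The martingale $\sum_{v\in\mathcal C_s}e^{-\alpha S_v}$ converges a.s.\ to a variable $W$ of mean $1$. For each $s\ge0$, we have $W=\sum_{v\in\mathcal C_s}e^{-\alpha S_v}W_v$ a.s., where $W_v$ is the limit attached to the subtree of $v$. Let $\phi\ge0$ be an individual c\`adl\`ag characteristic such that $\E\sup_{a\le t}\phi(a)<\infty$ for all $t$ and $e^{-\alpha t}\E\phi(t)$ is directly Riemann integrable. Then $e^{-\alpha t}Z^\phi_t\to W\widehat{\E\phi}(\alpha)/\beta$ in probability.
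\end{thm}

We call a characteristic \emph{regular} if it satisfies the next two conditions.
\begin{itemize}
\item[(R1)] $|\varphi(t)|\le C(1+\xi[0,t])$.
\item[(R2)] There is a random measure $\zeta$ on $\R_+$, determined by a single life, such that
\[
|Z_t^\varphi-Z_s^\varphi|\le\sum_v\zeta_v(s-S_v,t-S_v],\qquad s\le t.
\]
It satisfies $\sup_a\E e^{r\zeta[a,a+1]}<\infty$ for all $r$, and $\lim_{\delta\to0}\limsup_{a\to\infty}\E\zeta[a,a+\delta]=0$.
\end{itemize}
By (R1), there is a constant $C_0$ with $|Z^\varphi_t|\le C_0Z_t$. If $V\in(0,\infty]$ is any function of the life, then $\one_{t<V}$ is regular, with $\zeta=\delta_0+\delta_V$. This covers the number of living individuals in a range of ages. The indicator that the progeny born by age $t$ forms a given tree with $k$ vertices is regular, with $\zeta=(k+1)\delta_0$.

\subsection{Some facts from renewal theory}
\label{ssec:renew}

Let $U=\sum_{j\ge0}\mu^{\star j}$. For regular $\varphi$, the function $m(t)=\E Z_t^\varphi$ equals $U\star\E\varphi(t)$. By (R2), $m$ is locally of bounded variation, and so is $\E\varphi=m-\mu\star m$. Since $|\E\varphi(t)|\le C(1+t)$, the key renewal theorem applies and gives
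\begin{equation}
\label{eq:mean}
e^{-\alpha t}\,\E Z^\varphi_t\to\frac{\bar\varphi}{\alpha\beta},\qquad\text{where }\ \bar\varphi:=\int_0^\infty\alpha e^{-\alpha a}\,\E\varphi(a)\,da .
\end{equation}

The rest of this subsection is only needed for Theorem \ref{thm:crit}. By a \emph{root} we mean a solution of $\hat\mu(z)=1$ with $\re z>0$. Roots other than $\alpha$ are not real, and their real part is smaller than $\alpha$.

\begin{thm}[{\cite[Chapter 7]{GLS}}]
\label{thm:PW}
Suppose that $\mu$ has a density and let $\gamma>0$. There are finitely many roots with $\re z\ge\gamma$. If none has real part $\gamma$, then
\[
U(dt)=\delta_0(dt)+\Big(\sum_{\re z>\gamma}\operatorname*{Res}_{s=z}\frac{e^{st}}{1-\hat\mu(s)}+q(t)\Big)dt,\qquad\int_0^\infty e^{-\gamma t}|q(t)|\,dt<\infty .
\]
\end{thm}

When $\mu$ has a density, we fix $\gamma<\alpha/2$ close enough to $\alpha/2$ that no root has real part in $[\gamma,\alpha/2)$, and every root other than $\alpha$ has real part less than $2\gamma$. For bounded $\phi$, convolution gives
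\begin{equation}
\label{eq:expand}
U\star\phi(t)=\sum_{\re z\ge\alpha/2}\operatorname*{Res}_{s=z}\frac{e^{st}\hat\phi(s)}{1-\hat\mu(s)}+\mathcal O(e^{\gamma t}),
\qquad
\E Z_t=\frac{e^{\alpha t}}{\alpha\beta}+\mathcal O(e^{2\gamma t}).
\end{equation}
Moreover, the signed measure $U(dt)-\beta^{-1}e^{\alpha t}dt$ integrates $e^{-2\gamma t}$ absolutely. Hence, if $|\phi|\le\phi^*$ on $[0,t]$ and $e^{-2\gamma s}\phi^*(s)$ is non-decreasing, then
\begin{equation}
\label{eq:conv}
\Big|U\star\phi(t)-\frac{e^{\alpha t}}{\beta}\int_0^te^{-\alpha s}\phi(s)\,ds\Big|\le C\phi^*(t).
\end{equation}

\subsection{Two lemmas on exponential moments}

For a function $g$, let $\|g\|_t$ be the sum over integers $0\le j\le t$ of the suprema of $|g|$ on $[j,j+1)\cap[0,t]$. If the $I_j$ are unit intervals and $g_j\ge0$, Jensen's inequality gives
\begin{equation}
\label{eq:jensen}
\E\exp\Big(\sum_jg_j\,\xi(I_j)\Big)\le B\Big(\sum_jg_j\Big).
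\end{equation}

\begin{lem}[Taylor expansion]
\label{lem:taylor}
Let $Y=Y_0+\xi\star g(t)$, where $|Y_0|+\|g\|_t\le\varrho$ a.s. Then $\E Y^2\le C\varrho^2$. If $\varrho\le1$, then
\[
0\le\log\E e^Y-\E Y\le C\varrho^2,\qquad \big|\log\E e^Y-\E Y-\tfrac12\Var Y\big|\le C\varrho^3 .
\]
The constant depends only on the law of $\xi$.
\end{lem}
\begin{proof}
By \eqref{eq:jensen}, $\E e^{2|Y|/\varrho}\le e^2B(2)$. It remains to expand $\E e^{Y-\E Y}$ to second order.
\end{proof}

For a real characteristic $f$, we set $u_f(t)=\log\E\exp(Z_t^f)$. If $f$ is individual, conditioning on the life of the ancestor gives the \emph{nonlinear renewal equation}
\begin{equation}
\label{eq:nonlin}
u_f(t)=\log\E\exp\big(f(t)+\xi\star u_f(t)\big),\qquad t\ge0 .
\end{equation}

\begin{lem}[Comparison]
\label{lem:comp}
Let $f\le f^*$ be real characteristics, with $f^*$ individual. Let $T<T'$, where $T$ may be negative. Suppose that a measurable function $g:\R_+\to\R$ satisfies $g\ge u_f$ on $[0,T]$ and
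\[
g(t)\ge\log\E\exp\big(f^*(t)+\xi\star g(t)\big),\qquad t\in(T,T']\cap\R_+ .
\]
Then $u_f\le g$ on $[0,T']$.
\end{lem}
\begin{proof}
Fix $t\in(T,T']\cap\R_+$. Call an individual born by time $t$ \emph{old} if its age exceeds $T$, and \emph{young} otherwise. Let $\mathcal L_n$ consist of the old individuals of generation $n$, and of the young individuals of generation at most $n$ who have an old mother. Put
\[
M_n=\exp\Big(\sum_{v\text{ old, of generation }<n}f_v^*(t-S_v)+\sum_{v\in\mathcal L_n}g(t-S_v)\Big).
\]
By assumption, $(M_n)$ is a supermartingale, and $M_0=e^{g(t)}$. Since $Z_t$ is finite, it is eventually constant. The subtrees of the young children of old mothers are independent given the old lives. Therefore $e^{u_f(t)}\le\E M_\infty$, and Fatou's lemma gives the result.
\end{proof}

In particular, for individual $f$, the function $u_f$ lies below every real solution of \eqref{eq:nonlin}.

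\section{Statement of the theorems}
\label{sec:results}

An average is easily atypical when the population is small. As in \cite{A94,NV}, we therefore condition on the population having its usual order of magnitude.

\begin{thm}
\label{thm:ldp}
Let $\varphi$ be a regular characteristic with values in $\R^d$. There is a convex lower semicontinuous function $J:\R^d\to[0,\infty]$, infinite outside a ball and vanishing exactly at $\bar\varphi$, with the following properties.
\begin{itemize}
\item[(i)] For every $w>0$ and every Borel set $A$, all limit points as $t\to\infty$ of
\[
\frac{1}{we^{\alpha t}}\log\PP\Big(\frac{Z_t^\varphi}{Z_t}\in A\ \Big|\ Z_t\ge we^{\alpha t}\Big)
\]
lie between $-\inf_{A^\circ}J$ and $-\inf_{\bar A}J$.
\item[(ii)] The Legendre transform $\Lambda(\theta)=\sup_x\{\theta\cdot x-J(x)\}$ is characterized by
\[
\lim_{t\to\infty}e^{-\alpha t}\log\E\exp\big(\theta\cdot Z^\varphi_t-\lambda Z_t\big)=
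\begin{cases}0&\text{if }\lambda>\Lambda(\theta),\\ +\infty&\text{if }\lambda<\Lambda(\theta).\end{cases}
\]
In the first case, $u_{\theta\cdot\varphi-\lambda}$ is locally bounded.
\end{itemize}
\end{thm}

To describe $J$, call \emph{census} a probability measure $\nu(da,d\omega)$ on $\R_+\times\Omega$. It represents the age and the life of a uniformly chosen individual. Let $\nu_1$ be its age marginal, and let $H(\nu)$ be the relative entropy of $\nu$ with respect to $\nu_1\otimes P$. We say that $\nu$ is \emph{balanced} if, for every bounded measurable $g\ge0$,
\begin{equation}
\label{eq:balance}
\int g(a)\,\nu(da,d\omega)=\int\xi(\omega)\star g(a)\,\nu(da,d\omega).
\end{equation}
This expresses that everybody has one mother. Let $\mathcal M$ be the set of balanced censuses which, for large ages, coincide with a multiple of the stable census $\alpha e^{-\alpha a}da\,P(d\omega)$.

\begin{thm}
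\label{thm:entropy}
If $\varphi$ is regular, individual and bounded, then
\[
\Lambda(\theta)=\sup_{\nu\in\mathcal M}\Big\{\theta\cdot\int\varphi\,d\nu-H(\nu)\Big\}.
\]
Consequently, $J$ is the lower semicontinuous envelope of $x\mapsto\inf\{H(\nu):\nu\in\mathcal M,\ \int\varphi\,d\nu=x\}$.
\end{thm}

We now turn to small deviations from $\bar\varphi$. Suppose that $\mu$ has a density and that $\varphi$ is real, regular, individual and bounded. Set
\[
\chi=\varphi-\bar\varphi,\qquad m(t)=\E Z^\chi_t,\qquad\Psi(s)=\frac{\widehat{\E\chi}(s)}{1-\hat\mu(s)} .
\]
The poles of $\Psi$ are roots different from $\alpha$. If there is a pole with $\re z\ge\alpha/2$, let $\kappa\alpha$ be the largest real part of a pole, and let $k+1$ be the largest order of a pole on that line. Let $\mathcal D$ be the set of poles with this real part and this order. Put
\[
a_z=\frac1{k!}\lim_{s\to z}(s-z)^{k+1}\Psi(s),\qquad \Sigma=\sum_{z\in\mathcal D}|a_z|^2\,\E|\hat\xi(z)-1|^2 .
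\]
Lemma \ref{lem:W} below shows that $\Sigma>0$.

\begin{thm}
\label{thm:crit}
In this setting, the following estimates hold as $x\to0$.
\begin{itemize}
\item[(i)] If $\Psi$ has no pole with $\re z\ge\alpha/2$, then
\[
\frac{x^2}{J(\bar\varphi+x)}\to2\sigma^2,\qquad\sigma^2=\int_0^\infty\alpha e^{-\alpha t}\Var\big(\chi(t)+\xi\star m(t)\big)\,dt .
\]
\item[(ii)] If $\kappa=\frac12$, then
\[
J(\bar\varphi+x)\sim\frac{2k+1}{2\alpha\Sigma}\;\frac{x^2}{\big(\frac2\alpha\log\frac1{|x|}\big)^{2k+1}} .
\]
\item[(iii)] If $\kappa>\frac12$, then $J(\bar\varphi+x)$ lies between two positive multiples of $\big(|x|/\log^k\frac1{|x|}\big)^{1/(1-\kappa)}$. If moreover $k=0$ and $\mathcal D=\{z,\bar z\}$, then, as $x\downarrow0$,
\[
J(\bar\varphi\pm x)\sim x^{1/(1-\kappa)}\,\Pi_\pm(\log x),
\]
where $\Pi_\pm$ are continuous, positive and periodic with period $2\pi(1-\kappa)\alpha/|\im z|$.
\end{itemize}
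Finally, except possibly in case (i) with $\sigma=0$, there are $c_0,x_0>0$ such that, for all $t\ge0$, $n\ge1$ and $0<x\le x_0$,
\begin{equation}
\label{eq:conc}
\PP\big(Z_t\ge n,\ |Z^\varphi_t/Z_t-\bar\varphi|\ge x\big)\le6\,e^{-c_0nJ(\bar\varphi+x)} .
\end{equation}
\end{thm}

Case (iii) occurs in the simplest models of cell division. Let each individual split in two after a Gamma time of integer shape $j$, and let $\varphi(t)=\one_{t<a}$. The roots solve $(1+z)^j=2$. Each root $z\ne\alpha$ is a simple pole of $\Psi$, because $\widehat{\E\chi}(z)=(e^{-\alpha a}-e^{-za})/z\neq0$. For $j\ge58$, the last statement of (iii) applies with $\kappa=(2^{1/j}\cos\frac{2\pi}j-1)/(2^{1/j}-1)$. We do not know whether the functions $\Pi_\pm$ can be constant.

Splitting trees \cite{L} are at the other extreme. There, an individual has a lifetime $V\in(0,\infty]$ and gives birth at rate $b$ while alive, with $b\,\E V>1$. Let $N_t$ be the number of living individuals. As in \cite{CL}, each individual inherits the current allele of its mother and mutates at a constant rate to new alleles. Let $A(j,t)$ be the number of alleles carried by exactly $j$ living individuals.

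\begin{cor}
\label{cor:split}
For every supercritical splitting tree and every $j$, Theorem \ref{thm:ldp} applies to $Z_t^\varphi=(N_t,A(1,t),\dots,A(j,t))$. Only case (i) of Theorem \ref{thm:crit} can occur. Suppose that $P(V<\infty)>0$ and put $\mathcal V(s)=\E e^{-sV}$. For $Z^\varphi_t=N_t$, the function $\Lambda$ is given on $(0,\infty)$ by
\[
e^{\theta}=\frac{s\,\mathcal V(s)}{(b-s)(1-\mathcal V(s))},\qquad e^{\Lambda(\theta)}=\frac{b\,\mathcal V(s)}{b-s},\qquad\alpha<s<b .
\]
\end{cor}

\section{Strategy of proof}
\label{sec:strategy}

Let $Y_t=(Z_t,Z_t^\varphi)$. Suppose first that the population starts from many individuals born at the same instant. Then $Y_t$ is a sum of i.i.d.\ vectors. Any deviation that one family achieves can be achieved by all of them at the same cost per head, and two deviations can be mixed. These two facts produce a convex rate function.

With a single ancestor, we can still cut the tree at time $t-T$ and write $Y_t$, up to a small remainder, as a sum over the subtrees of the coming generation. But these subtrees have different ages. Their age distribution is itself subject to deviations, and these are inherited from arbitrarily early times. So we cannot condition on the past and apply Cram\'er's theorem.

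Instead, we keep only the members of the coming generation born in a window of length $\delta$, and we ask the others to have no child before $t$. Each kept individual is responsible for about $T$ others, at a cost $c(T)$ each. By (A3), this is negligible compared with the size $e^{\alpha T}$ of its family. The kept families have almost the same age. Lemma \ref{lem:short} shows that an error $\delta$ on the age does not matter, uniformly in $T$.

Theorem \ref{thm:entropy} comes from the same construction, carried out on mean measures.

For Theorem \ref{thm:crit}, we study \eqref{eq:nonlin} with $f=\theta\chi-\lambda$ and small $\theta$. The solution stays close to $\theta m$ for a long time. During this time, the quadratic term of the equation feeds the Malthusian mode $e^{\alpha t}$, and $\lambda$ drains it. If the balance is negative, Lemma \ref{lem:trap} shows that the solution remains negative forever. This locates $\Lambda(\theta)$. In case (iii), the secondary mode reaches order one together with the Malthusian mode, and the expansion only gives the order of $\Lambda$. The periodic amplitude is then obtained from invariance under time shifts.

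\section{Estimates on the population}
\label{sec:est}

\begin{lem}[Short time intervals]
\label{lem:short}
Let $\varphi$ be regular and $\eps,M>0$. There is $\delta\in(0,1]$ such that, for all large $n$ and all $t\ge0$,
\[
\PP\Big(Z_t\le n,\ \sup_{t-\delta\le s\le t}|Y_t-Y_s|>\eps n\Big)\le e^{-Mn}.
\]
\end{lem}
\begin{proof}
After adding $\delta_0$ to $\zeta$, we may assume that (R2) holds for $Y$. List the individuals in order of birth, breaking ties by a fixed rule. If the list is finite, complete it with fictitious individuals born at time $\infty$. The life of the $i$th individual is independent of the previous lives, and these determine its birth time $S_i$. Put $\Theta=(t-\delta,t]$. On $\{Z_t\le n\}$, the supremum is at most $\Xi=\sum_{i\le n}\zeta_i(\Theta-S_i)$.

{\bf Step 1: births.} Let $I$ be an interval of length $\delta$, and let $N(I)$ be the number of $i\le n$ with $S_i\in I$. Then $N(I)\le1+\sum_{i\le n}\xi_i(I-S_i)$. Successive conditioning and the Cauchy-Schwarz inequality give
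\[
\E e^{rN(I)}\le e^r\Big(1+B(2r)^{1/2}\sup_a\mu[a,a+\delta]^{1/2}\Big)^n .
\]
Let $\eps'>0$. Choosing $r$ large and then $\delta$ small, we get $\PP(N(I)>\eps'n)\le e^{-(M+1)n}$ for large $n$, uniformly in $I$.

{\bf Step 2: other events.} Now let $r=(M+3)/\eps$ and $K=\log\sup_a\E e^{r\zeta[a,a+1]}$. For intervals $I$ of length at most $1$,
\[
\E e^{r\zeta(I)}\le1+r\,\E\big[\zeta(I)e^{r\zeta(I)}\big]\le1+C\big(\E\zeta(I)\big)^{1/2}.
\]
By (R2), short intervals have small mass under $\E\zeta$ unless they contain one of finitely many atoms. So there is a finite set $D$ such that $\E e^{r\zeta(I)}\le e$ for all short intervals $I$ disjoint from $D$. Let $N$ be the number of $i\le n$ for which $\Theta-S_i$ meets $D$. Successive conditioning gives $\E\exp(r\Xi-n-KN)\le1$. Hence
\[
\PP(\Xi>\eps n,\ KN\le n)\le e^{-(M+1)n}.
\]
Since $N\le\sum_{a\in D}N(\Theta-a)$, Step 1 bounds $\PP(KN>n)$ by $|D|e^{-(M+1)n}$ for small $\delta$.
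\end{proof}

\begin{lem}[Non-degeneracy]
\label{lem:W}
If $z$ is a root with $\re z\ge\alpha/2$, then $\hat\xi(z)$ is not a.s.\ constant. Moreover, $\PP(w<W<2w)>0$ for every $w>0$.
\end{lem}
\begin{proof}
Fix $\eps>0$. By \eqref{eq:jensen} and Markov's inequality, for every $r$,
\[
P\Big(\int_{(t,\infty)}e^{-\alpha s/2}\xi(ds)>\eps\Big)\le B(Cr)\exp(-r\eps e^{\alpha t/2}).
\]
By (A3), this is smaller than $P(X_1>t)$ for suitable $r$ and $t$. So $P(\hat\xi(\alpha/2)\le\eps)>0$. Since $\E\hat\xi(z)=1$ and $|\hat\xi(z)|\le\hat\xi(\alpha/2)$, the first claim follows. Since $\E[W\mid\xi]=\hat\xi(\alpha)$, we also see that $0$ belongs to the support of $W$.

By the first claim, some finite sum $\sum_{i\le j}e^{-\alpha X_i}$ exceeds a constant $K>1$ with positive probability. As $W=\sum_ie^{-\alpha X_i}W_i$, the essential supremum of $W$ is at least $K$ times itself. It is therefore infinite.

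Fix $w>0$ and a point $w_0\ge1$ of the support of $W$. Take $s$ so large that $w_0e^{-\alpha s}\le0.2w$, and that $\sum_{\mathcal C_s}e^{-\alpha S_v}>2w$ with positive probability. On this event, there is a finite set $A\subset\mathcal C_s$ with $w_0\sum_Ae^{-\alpha S_v}\in[1.4w,1.6w]$. Condition on the lives of the individuals born by $s$. Then $\sum_Ae^{-\alpha S_v}W_v$ lies in $(1.3w,1.7w)$ with positive probability. Independently, the sum over $\mathcal C_s\setminus A$ is less than $0.3w$ with positive probability. To see this, remove finitely many terms so that the others have mean less than $0.1w$, and ask the removed terms to be small.
\end{proof}

\begin{lem}[Births in a window]
\label{lem:supply}
For $\delta\in(0,1]$, there is $C_\delta$ with the following property. For all $T\ge0$ and $p>0$, the event $G_s$ on which
\[
\#\{v\in\mathcal C_s:S_v\le s+\delta\}\ge pe^{\alpha s},\qquad
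Z_s+\#\{v\in\mathcal C_s:S_v\le s+T+1\}\le C_\delta(T+1)pe^{\alpha s}
\]
satisfies $\liminf_{s\to\infty}\PP(G_s)>0$.
\end{lem}
\begin{proof}
The two counts are the values of $Z_s^\phi$ for $\phi(a)=\xi(a,a+\delta]$ and for $\phi(a)=1+\xi(a,a+T+1]$. By Theorem \ref{thm:nerman}, after division by $e^{\alpha s}$ they converge in probability to $c_\delta W$ and $c'W$, where $c_\delta>0$ and $c'\le C(T+1)$. Apply Lemma \ref{lem:W} with $w=p/c_\delta$.
\end{proof}

Our last estimate says that once $u_f$ is negative on a long enough interval, it remains so.

\begin{lem}[Trapping]
\label{lem:trap}
There are $L\ge1$ and $\eps_0\in(0,1)$, depending only on the law of $\xi$, with the following property. Let $f(t)\le\tau_0+\tau_1\xi[0,t]$ with $\tau_0,\tau_1\ge0$, and put $\tilde u=u_f+\tau_1$. Suppose that, for some $T\ge L$ and $0<\ell\le\eps_0$,
\[
\tilde u\le-\ell\ \text{ on }[T-L,T],\qquad\|\tilde u^+\|_T+\tau_0+\tau_1\le\eps_0\ell .
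\]
Then $\tilde u\le-\ell$ on $[T,\infty)$.
\end{lem}
\begin{proof}
Choose $L$ with $\mu[0,L]>1$. Let $\tilde g=\tilde u^+$ on $[0,T-L)$ and $\tilde g=-\ell$ on $[T-L,\infty)$. For $t>T$,
\[
\xi\star\tilde g(t)\le-\ell\,\xi[0,L]+\xi\star(\tilde u^+\one_{[0,T-L)})(t).
\]
Lemma \ref{lem:taylor} applies to the right-hand side with $\varrho=(L+3)\ell$. If $\eps_0$ is small, it gives
\[
\tau_0+\tau_1+\log\E e^{\xi\star\tilde g(t)}\le-\ell\mu[0,L]+C\eps_0\ell+C\ell^2\le-\ell .
\]
Hence Lemma \ref{lem:comp} applies with $g=\tilde g-\tau_1$, $f^*(t)=\tau_0+\tau_1\xi[0,t]$ and any $T'$.
\end{proof}

\section{Proof of Theorem \ref{thm:ldp}}
\label{sec:ldp}

We first carry out the construction of Section \ref{sec:strategy}. We then define the rate function, and finally we locate its zero.

\subsection{Assembling independent families}

A sequence $(n_k,T_k)$ in $(0,\infty)\times\R_+$ is called \emph{admissible} if $n_k\to\infty$ and $e^{\alpha T_k}=\mathcal O(n_k)$.

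\begin{prop}[Subadditivity]
\label{prop:sub}
Let $\eps>0$, $y_1,\dots,y_q\in\R^{1+d}$ and $j_1,\dots,j_q\ge0$. Suppose that, along an admissible sequence,
\[
\PP(|Y_{T_k}-n_ky_i|\le\eps n_k)\ge e^{-j_in_k},\qquad i=1,\dots,q .
\]
Then
\[
\liminf_{t\to\infty}e^{-\alpha t}\log\PP\Big(\Big|e^{-\alpha t}Y_t-\sum_iy_i\Big|\le3q\eps\Big)\ge-\sum_ij_i .
\]
\end{prop}
\begin{proof}
On the events in the assumption, $Z_{T_k}\le Cn_k$. By Lemma \ref{lem:short}, there is $\delta\in(0,1]$ such that, for all large $k$,
\begin{equation}
\label{eq:block}
\PP(|Y_a-n_ky_i|\le2\eps n_k)\ge\tfrac12e^{-j_in_k},\qquad a\in[T_k-\delta,T_k].
\end{equation}
Fix such a $k$ and drop the index. For large $t$, put
\[
s=t-T,\qquad\ell=\lfloor e^{\alpha t}/n\rfloor,\qquad N=C_\delta(T+1)qe^{\alpha t}/n .
\]
Let $G_s$ be the event of Lemma \ref{lem:supply} with $p=qe^{\alpha T}/n$. It depends only on the lives of the individuals born by $s$, and we condition on these.

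On $G_s$, select $q$ disjoint groups of $\ell$ members of $\mathcal C_s$ born in $(s,s+\delta]$. Call \emph{idle} the other members of $\mathcal C_s$ born by time $t$. We impose two conditions. Each subtree in the $i$th group must contribute to $Y_t$ a vector within $2\eps n$ of $ny_i$. Each idle individual must have no child up to age $T$. By \eqref{eq:block} and independence, the conditional probability of these conditions is at least
\[
2^{-q\ell}\exp\Big(-\ell n\sum_ij_i-Nc(T)\Big).
\]

Under these conditions, an individual born by $t$ outside the selected subtrees is either idle or born by $s$. There are at most $N$ such individuals, and together they have at most $N$ children born by $t$. By (R1), they contribute at most $CN$ to $Y_t$. Hence
\[
\Big|e^{-\alpha t}Y_t-\sum_iy_i\Big|\le2q\eps+CC_\delta q\,\frac{T+1}{n}+o(1).
\]
By admissibility and (A3), $(T_k+1)(1+c(T_k))/n_k\to0$. Since $\delta$ does not depend on $k$, the result follows by letting $t\to\infty$ and then $k\to\infty$.
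\end{proof}

\subsection{The rate function}

For $y\in\R^{1+d}$, let $I_\eps(y)$ be the infimum of the $j\ge0$ such that $\PP(|Y_{T_k}-n_ky|\le\eps n_k)\ge e^{-jn_k}$ along some admissible sequence. Set
\[
I(y)=\sup_{\eps>0}I_\eps(y),\qquad J(x)=I(1,x).
\]
We have $I_\eps(y')\ge I_{2\eps}(y)$ when $|y-y'|\le\eps$, so $I$ is lower semicontinuous. Rescaling $n_k$ shows that $I(wy)=wI(y)$ for $w>0$. Also, $J(x)=\infty$ for $|x|>C_0$.

Proposition \ref{prop:sub} with $q=1$ gives, for all $y$ and $\eps>0$,
\begin{equation}
\label{eq:lower}
\liminf_{t\to\infty}e^{-\alpha t}\log\PP(|e^{-\alpha t}Y_t-y|\le\eps)\ge-I(y).
\end{equation}
Thanks to \eqref{eq:lower}, we can apply the proposition again, with $q=2$ and $(n_k,T_k)=(e^{\alpha k},k)$ for large $k$. This gives $I(y_1+y_2)\le I(y_1)+I(y_2)$. So $J$ is convex.

Next, let $A$ be closed, $j<\inf_AJ$ and $M>0$. We claim that, for all large integers $n$,
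\begin{equation}
\label{eq:upper}
\PP(Z_t=n,\ Z_t^\varphi/n\in A)\le e^{-jn}\quad\text{whenever }1\le e^{\alpha t}\le Mn .
\end{equation}
We may assume $j\ge0$. Take $j'\in(j,\inf_AJ)$. For each $x\in A$, there is $\eps$ with $I_\eps(1,x)>j'$. By definition of $I_\eps$, we then have $\PP(|Y_t-n(1,x)|\le\eps n)<e^{-j'n}$ for all large $n$ and all such $t$. Finitely many of the corresponding balls cover $A\cap\{|x|\le C_0\}$, which proves \eqref{eq:upper}.

\begin{proof}[Proof of (i)]
By Theorem \ref{thm:nerman} and Lemma \ref{lem:W}, $\liminf\PP(Z_t\ge we^{\alpha t})>0$. So the conditioning can be replaced by an intersection. The upper bound is trivial if $\inf_{\bar A}J=0$. Otherwise, it follows by summing \eqref{eq:upper} over $n\ge we^{\alpha t}$. For the lower bound, apply \eqref{eq:lower} at $y=w'(1,x)$ with $x\in A^\circ$ and $w'>w$, and let $w'\downarrow w$.
\end{proof}

\begin{proof}[Proof of (ii)]
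Let $f=\theta\cdot\varphi-\lambda$. If $\lambda<\Lambda(\theta)$, choose $x$ with $\theta\cdot x-\lambda-J(x)>0$. By \eqref{eq:lower} at $y=w(1,x)$,
\[
\liminf_{t\to\infty}e^{-\alpha t}u_f(t)\ge w\big(\theta\cdot x-\lambda-J(x)\big),
\]
and $w$ is arbitrary.

Now let $\lambda>\Lambda(\theta)$ and $M>0$. Cover $\{|x|\le C_0\}$ by finitely many small closed balls, and apply \eqref{eq:upper} to each of them. We find $\eps>0$ and $n_0$ such that $\E[\exp(Z_t^f);Z_t=n]\le e^{-\eps n}$ for $n\ge\max(n_0,e^{\alpha t}/M)$. For smaller $n$, we use $|Z_t^f|\le Cn$. Also, $Z_t=1$ on $\{X_1>t\}$. Altogether,
\[
-c(t)-C\le u_f(t)\le C_M+Ce^{\alpha t}/M ,
\]
where $C$ does not depend on $M$. So $u_f$ is locally bounded and $e^{-\alpha t}u_f(t)\to0$.
\end{proof}

\subsection{The zero of the rate function}

Taking $A=\R^d$ in (i) shows that $\inf J=0$, and this infimum is attained. It remains to show that $J(x)=0$ forces $x=\bar\varphi$.

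We first note that $Z_T$ has a finite exponential moment for each $T$. Indeed, let $g(t)=2s\,\E Z_t$. By Lemma \ref{lem:taylor}, for small $s>0$ and $t\le T$,
\[
\log\E e^{s+\xi\star g(t)}\le g(t)-s+C_Ts^2\le g(t).
\]
So $u_s\le g$ on $[0,T]$ by Lemma \ref{lem:comp}.

Fix $\theta\in\R^d$ and $\eps>0$. Let $f=\theta\cdot(\varphi-\bar\varphi)-\eps$, and choose $\tau$ with $|f(t)|\le\tau(1+\xi[0,t])$. By \eqref{eq:mean}, $m_f(t)=\E Z^f_t$ tends to $-\infty$. Hence
\[
K=\eps_0^{-1}\Big(\sup_T\|(m_f+\tau)^+\|_T+2\tau+1\Big)
\]
is finite, and there is $T\ge L$ with $m_f+\tau\le-2K$ on $[T-L,T]$. For $t\le T$ we have $|Z_t^f|\le2\tau Z_T$, so $u_{sf}=sm_f+\mathcal O(s^2)$ uniformly on $[0,T]$. For small $s>0$, Lemma \ref{lem:trap} therefore applies to $sf$ with $\tau_0=\tau_1=s\tau$ and $\ell=sK$. Thus $u_{sf}$ is bounded above, and (ii) gives $\Lambda(s\theta)\le s(\theta\cdot\bar\varphi+\eps)$.

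If $J(x)=0$, then $s\theta\cdot x\le\Lambda(s\theta)$. So $\theta\cdot x\le\theta\cdot\bar\varphi+\eps$ for all $\theta$ and $\eps$, and $x=\bar\varphi$. This completes the proof of Theorem \ref{thm:ldp}.\qed

\section{Proof of Theorem \ref{thm:entropy}}

We extend $H$ to finite measures by homogeneity. The variational formula for the entropy \cite[Lemma 6.2.13]{DZ} gives
\begin{equation}
\label{eq:DV}
H(\nu)=\sup\Big\{\int G\,d\nu:\ G\text{ bounded},\ \int e^{G(a,\omega)}P(d\omega)=1\text{ for all }a\Big\}.
\end{equation}
Indeed, by Jensen's inequality, normalizing a test function age by age can only improve it. In particular, $H$ is subadditive and convex.

Let $\pi_A=\one_{a>A}\,e^{-\alpha a}da\,P(d\omega)$ and $\bar\mu(y)=\int_{(y,\infty)}e^{-\alpha s}\mu(ds)$. Then $\int_0^\infty\bar\mu=\beta$. For bounded $g$, Fubini's theorem gives
\begin{equation}
\label{eq:old}
\int\xi\star g\,d\pi_A=\int g\,d\pi_A+\int_0^Ag(a)e^{-\alpha a}\bar\mu(A-a)\,da .
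\end{equation}
In both steps below, $f=\theta\cdot\varphi-\lambda$.

{\bf Step 1: the supremum is at most $\Lambda(\theta)$.}
Let $\lambda>\Lambda(\theta)$ and $u=u_f$. By Theorem \ref{thm:ldp}, $u$ is locally bounded and $u(t)=o(e^{\alpha t})$. Let $\nu=\nu_1(da)Q_a(d\omega)\in\mathcal M$. For large $A$, the restriction of $\nu$ to $\{a>A\}$ is $K\pi_A$, with $K$ fixed. By \eqref{eq:nonlin} and the entropy inequality for each $Q_a$,
\[
\int_{a\le A}u\,d\nu\ge\int_{a\le A}(f+\xi\star u)\,d\nu-H(\nu).
\]
We compute the left-hand side by applying \eqref{eq:balance} and \eqref{eq:old} to $g=u\one_{[0,A]}$. This leaves
\[
\int_{a\le A}f\,d\nu-H(\nu)\le K\int_0^Ae^{-\alpha a}u(a)\,\bar\mu(A-a)\,da .
\]
The right-hand side tends to $0$ as $A\to\infty$. Hence $\theta\cdot\int\varphi\,d\nu-H(\nu)\le\lambda$.

{\bf Step 2: the supremum is at least $\Lambda(\theta)$.}
Let $\lambda<\Lambda(\theta)$. Choose $x$ and $\eps>0$ with $\theta\cdot x-\lambda>J(x)+3\eps$. By \eqref{eq:lower}, for large $a$, the event
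\[
E_a=\{Z_a\le2e^{\alpha a},\ Z_a^f\ge(J(x)+2\eps)e^{\alpha a}\}
\]
has probability at least $\exp(-(J(x)+\eps)e^{\alpha a})$. Define
\[
\nu^a=\E\Big[\sum_{v:\,S_v\le a}\delta_{(a-S_v,\,\omega_v)}\ \Big|\ E_a\Big],\qquad\tilde\nu^a=\delta_a\otimes P(\,\cdot\mid X_1>a).
\]
If $G$ is as in \eqref{eq:DV}, Lemma \ref{lem:comp} with $g=0$ gives $\E\exp(Z^G_a)\le1$. By Jensen's inequality, $\int G\,d\nu^a\le-\log\PP(E_a)$. Therefore
\begin{equation}
\label{eq:gain}
\int f\,d\nu^a-H(\nu^a)\ge\eps e^{\alpha a},\qquad\int f\,d\tilde\nu^a-H(\tilde\nu^a)\ge-C-c(a).
\end{equation}
For both measures, the left-hand side of \eqref{eq:balance} exceeds the right-hand side by $g(a)$, which is the contribution of the ancestor. By \eqref{eq:old}, the finite measure
\[
\nu=\pi_A+\int_{A-1}^A\nu^a\,e^{-\alpha a}\bar\mu(A-a)\,da+\int_0^{A-1}\tilde\nu^a\,e^{-\alpha a}\bar\mu(A-a)\,da
\]
thus satisfies \eqref{eq:balance}. By \eqref{eq:gain} and subadditivity,
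\[
\int f\,d\nu-H(\nu)\ge-Ce^{-\alpha A}+\eps\int_0^1\bar\mu(y)\,dy-\int_0^{A-1}(C+c(a))e^{-\alpha a}\bar\mu(A-a)\,da .
\]
By (A3), this is positive for large $A$. After normalization, $\nu$ belongs to $\mathcal M$ and $\theta\cdot\int\varphi\,d\nu-H(\nu)>\lambda$.

Finally, the function in the last statement of the theorem is convex, and its Legendre transform is $\Lambda$. The statement follows from the Fenchel-Moreau theorem.\qed

\section{Proof of Theorem \ref{thm:crit}}
\label{sec:crit}

In this section, $\mu$ has a density and $\gamma$ is as in Subsection \ref{ssec:renew}. We begin with estimates which are uniform in the characteristic.

\subsection{Preliminary estimates on the nonlinear equation}

Let $r$ be a real, bounded, individual characteristic. Put
\[
m_r(t)=\E Z^r_t,\qquad\sigma_r^2(t)=\Var\big(r(t)+\xi\star m_r(t)\big),\qquad V_r(T)=\int_0^T\alpha e^{-\alpha t}\sigma_r^2(t)\,dt .
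\]
Let $T,\eta>0$ and $p(t)=\eta e^{-\alpha(T-t)}$. We assume that there is a function $h$, with $e^{-\gamma t}h(t)$ non-decreasing, such that
\begin{equation}
\label{eq:env}
|r|+|m_r|\le h\ \text{ on }[0,T],\qquad\sup_{t\le T}e^{-\alpha t}h(t)^2+\int_0^Te^{-\alpha t}h(t)^2dt\le p(0).
\end{equation}
In this subsection, constants and the meaning of ``small'' depend only on the law of $\xi$. On $[0,T]$, we have $h^2\le p$, $\|m_r\|_t\le Ch(t)$ and $\sigma_r^2\le Ch^2$. So there is a constant $K$ with $\frac12V_r(T)+p(0)\le Kp(0)$.

For $u=u_{r-\lambda}$, we define $R=u-\E r+\lambda-\mu\star u$ on any interval $[0,t]$ where $u$ is bounded. There, \eqref{eq:nonlin} and Jensen's inequality give $R\ge0$, and
\begin{equation}
\label{eq:duhamel}
u(t)=m_r(t)-\lambda\,\E Z_t+U\star R(t).
\end{equation}

\begin{lem}[Second order expansion]
\label{lem:second}
Assume \eqref{eq:env} with $\eta$ small, and let $0\le\lambda\le Kp(0)$. Then, on $[0,T]$,
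\[
|u-m_r|\le Cp,\qquad|R-\tfrac12\sigma_r^2|\le Cp^{3/2}.
\]
\end{lem}
\begin{proof}
By Jensen's inequality, $u(t)\ge m_r(t)-\lambda\E Z_t\ge m_r(t)-Cp(t)$. For the upper bound, let $Q=K_1(h^2+p^{3/2})$ and $g=m_r+U\star Q$. By \eqref{eq:conv}, $0\le U\star Q\le CK_1p$. Lemma \ref{lem:taylor} then gives
\[
\log\E e^{r(t)+\xi\star g(t)}\le g(t)-Q(t)+C\big(h(t)^2+K_1^2p(t)^2\big).
\]
This is at most $g(t)$ if we choose $K_1$ large and then $\eta$ small. By Lemma \ref{lem:comp}, $u\le g$ on $[0,T]$. This proves the first estimate.

Next, $R(t)=\log\E e^Y-\E Y$, where
\[
Y=\big(r(t)+\xi\star m_r(t)\big)+\big(\xi\star(u-m_r)(t)-\lambda\big).
\]
The two terms have $L^2$ norms at most $Cp(t)^{1/2}$ and $Cp(t)$. So $|\Var Y-\sigma_r^2(t)|\le Cp(t)^{3/2}$. We conclude by Lemma \ref{lem:taylor} with $\varrho=Cp(t)^{1/2}$.
\end{proof}

\begin{prop}[Position of the threshold]
\label{prop:thr}
Assume \eqref{eq:env} with $\eta$ small.
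\begin{itemize}
\item[(a)] Suppose that $\widehat{\E r}(\alpha)=0$. If $\lambda\ge0$ is such that $u_{r-\lambda}$ is locally bounded and $o(e^{\alpha t})$, then
\[
\lambda\ge\tfrac12V_r(T)-C\eta^{1/2}p(0).
\]
\item[(b)] Suppose that $h(T)\le\eta^2$, $\sup|r|\le\eta^2$ and $e^{-(\alpha-2\gamma)T}\le\eta$. Then $u_{r-\lambda}\le1$ on $\R_+$ for
\[
\lambda=\tfrac12V_r(T)+\eta^{1/4}p(0).
\]
\end{itemize}
\end{prop}
\begin{proof}
(a) We may assume $\lambda\le Kp(0)$. For $s>\alpha$,
\[
(1-\hat\mu(s))\,\hat u(s)=\widehat{\E r}(s)-\lambda/s+\hat R(s).
\]
As $s\downarrow\alpha$, the left-hand side tends to $0$, because $u=o(e^{\alpha t})$. By monotone convergence, $\lambda=\alpha\hat R(\alpha)$. We keep only the integral over $[0,T]$ and apply Lemma \ref{lem:second}.

(b) We insert Lemma \ref{lem:second}, \eqref{eq:expand} and \eqref{eq:conv} in \eqref{eq:duhamel}. For $t\le T$ and small $\eta$,
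\[
u(t)\le-\frac{\eta^{1/4}}{\alpha\beta}\,p(t)+Cp(t)^{3/2}+Ch(t)+Cp(0)e^{2\gamma t}
\le-\frac{\eta^{5/4}}{2\alpha\beta}\,e^{-\alpha(T-t)}+C\eta^2e^{-\gamma(T-t)}.
\]
In particular, $\|u^+\|_T\le C\eta^2\le1$. For small $\eta$ we have $T\ge L$, and Lemma \ref{lem:trap} applies with $\tau_0=\eta^2$, $\tau_1=0$ and $\ell=\eta^{5/4}e^{-\alpha L}/(4\alpha\beta)$.
\end{proof}

\subsection{The three regimes}

Let $\Lambda_0(\theta)=\Lambda(\theta)-\theta\bar\varphi$. This non-negative function is the threshold of Theorem \ref{thm:ldp}(ii) for $\theta\chi$, and
\begin{equation}
\label{eq:legendre}
J(\bar\varphi+x)=\sup_\theta\{\theta x-\Lambda_0(\theta)\}.
\end{equation}
Let $h_0(t)=e^{\gamma t}$ in case (i), and $h_0(t)=(1+t)^ke^{\kappa\alpha t}$ in the other cases. By \eqref{eq:expand}, $|\chi|+|m|\le C_1h_0$ for some $C_1$. Put
\[
\mathcal H(T)=C_1^2\Big(\sup_{t\le T}e^{-\alpha t}h_0(t)^2+\int_0^Te^{-\alpha t}h_0(t)^2dt\Big).
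\]
In the three cases, $\mathcal H(T)$ is of order $1$, $T^{2k+1}$ and $e^{-\alpha T}h_0(T)^2$ respectively.

{\bf Step 1: the variance.} In case (i), $V_\chi(T)\to\sigma^2$. In the other cases, \eqref{eq:expand} gives $m(t)=t^k\sum_{\mathcal D}a_ze^{zt}+o(h_0(t))$. Moreover, $|m(t-s)|\le C_1h_0(t)e^{-\kappa\alpha s}$ and $\hat\xi(\kappa\alpha)\in L^2$. By dominated convergence,
\[
\frac{\sigma_\chi^2(t)}{h_0(t)^2}=\E\Big|\sum_{z\in\mathcal D}a_ze^{it\im z}\big(\hat\xi(z)-1\big)\Big|^2+o(1).
\]
The expectation is a trigonometric polynomial in $t$ with mean value $\Sigma>0$. Its average over every long enough interval is close to $\Sigma$. Hence $V_\chi(T)\sim\alpha\Sigma T^{2k+1}/(2k+1)$ in case (ii), and $V_\chi(T)$ is of order $\mathcal H(T)$ in case (iii).

{\bf Step 2: the threshold.} Fix a small $\eta$. For small $\theta\ne0$, define $T$ by $\theta^2\mathcal H(T)e^{\alpha T}=\eta$. Then \eqref{eq:env} holds for $r=\theta\chi$ and $h=C_1|\theta|h_0$, and $p(0)=\theta^2\mathcal H(T)$. Proposition \ref{prop:thr}(a) and Theorem \ref{thm:ldp}(ii) give
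\begin{equation}
\label{eq:low}
\Lambda_0(\theta)\ge\theta^2\big(\tfrac12V_\chi(T)-C\eta^{1/2}\mathcal H(T)\big).
\end{equation}

In cases (i) and (ii), $e^{-\alpha T}h_0(T)^2=o(\mathcal H(T))$. So $h(T)\to0$ as $\theta\to0$, and Proposition \ref{prop:thr}(b) gives
\[
\Lambda_0(\theta)\le\theta^2\big(\tfrac12V_\chi(T)+\eta^{1/4}\mathcal H(T)\big).
\]
Here $T\sim\frac2\alpha\log\frac1{|\theta|}$. Letting $\theta\to0$ and then $\eta\to0$, we obtain respectively
\[
\Lambda_0(\theta)=\tfrac12\sigma^2\theta^2+o(\theta^2)\qquad\text{and}\qquad
\Lambda_0(\theta)\sim\frac{\alpha\Sigma}{2(2k+1)}\,\theta^2\Big(\frac2\alpha\log\frac1{|\theta|}\Big)^{2k+1}.
\]

In case (iii), for fixed small $\eta$, \eqref{eq:low} bounds $\Lambda_0(\theta)$ below by a positive multiple of $e^{-\alpha T}$, and $|\theta|h_0(T)$ is of order $1$. For the upper bound, we define $T$ instead by $h(T)=\eta^2$. Then $\theta^2\mathcal H(T)\le C\eta^4e^{-\alpha T}$, so \eqref{eq:env} still holds. Proposition \ref{prop:thr}(b) gives $\Lambda_0(\theta)\le K\eta e^{-\alpha T}$. Hence
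\[
\Lambda_0(\theta)\asymp\Big(|\theta|\log^k\frac1{|\theta|}\Big)^{1/\kappa}.
\]

{\bf Step 3: back to $J$.} In case (i) with $\sigma=0$, \eqref{eq:legendre} gives $J(\bar\varphi+x)/x^2\to\infty$. In all other cases, $\Lambda_0$ is convex and positive away from $0$. So, as $x\to0$, the supremum in \eqref{eq:legendre} is attained at points $\theta$ tending to $0$. Maximizing in the estimates of Step 2 yields (i), (ii) and the first part of (iii).

In Step 2, Proposition \ref{prop:thr}(b) was applied with some $\lambda\le C\Lambda_0(\theta)$. Thus, for small $\theta$ and all $t$,
\[
\E\exp\big(\theta Z_t^\chi-C\Lambda_0(\theta)Z_t\big)\le e .
\]
By Markov's inequality and optimization in $\theta$, for small $x>0$,
\[
\PP(Z_t\ge n,\ \pm Z^\chi_t\ge xZ_t)\le\exp\big(1-nCJ(\bar\varphi\pm x/C)\big).
\]
By the estimates just proved, $J(\bar\varphi\pm x/C)$ is of the order of $J(\bar\varphi+x)$. This proves \eqref{eq:conc}.

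\subsection{The periodic amplitude}

Assume now that $\kappa>\frac12$, $k=0$ and $\mathcal D=\{z,\bar z\}$. Put $\rho=\kappa\alpha$ and $\Delta_0=2\pi/|\im z|$. There is $\rho'$ with $\alpha/2<\rho'<\rho<2\gamma$ such that
\begin{equation}
\label{eq:mode}
m(t)=2\re(a_ze^{zt})+\mathcal O(e^{\rho't}).
\end{equation}
Let $G(\theta)=\Lambda_0(\theta)/|\theta|^{1/\kappa}$. Near $0$, this function is bounded above and away from zero. Since $\Lambda_0$ is convex, $G$ is also Lipschitz in $\log|\theta|$ on each side of $0$.

Let $\mathcal K$ be the set of real characteristics $f$ with $\limsup e^{-\alpha t}u_f(t)\le0$. It is convex by H\"older's inequality. It is stable under the shifts $f\mapsto f(\cdot-\Delta)$, since these only delay $Z^f$ by $\Delta$.

Take $\theta\ne0$ small, $\Lambda_0(\theta)<\lambda<2\Lambda_0(\theta)$, and a positive integer multiple $\Delta$ of $\Delta_0$. Set
\[
\theta'=\theta e^{-\rho\Delta},\quad\lambda'=\lambda e^{-\alpha\Delta},\quad f=\theta\chi-\lambda,\quad f'=\theta'\chi-\lambda',\quad r=f'-f(\cdot-\Delta).
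\]
Then $f(\cdot-\Delta)\in\mathcal K$ and $\sup|r|\le C|\theta|$. We claim that, for all $t\ge0$,
\[
|r(t)|+|m_r(t)|\le C\big(|\theta|e^{\rho'(t-\Delta)}+\lambda e^{2\gamma(t-\Delta)}\big).
\]
For $t\ge\Delta$, this holds because the leading terms given by \eqref{eq:mode} and \eqref{eq:expand} cancel. For $t<\Delta$, the left-hand side is at most $C(|\theta|e^{\rho(t-\Delta)}+\lambda e^{\alpha(t-\Delta)})$, which is smaller.

Define $T_\theta$ by $|\theta|e^{\rho T_\theta}=1$, and let $T=\Delta+T_\theta$. Then $e^{-\alpha T}=|\theta'|^{1/\kappa}$ and $\lambda\le Ce^{-\alpha T_\theta}$. For $t\le T$, we get
\[
|r(t)|+|m_r(t)|\le C\big(e^{-(\rho-\rho')T_\theta}+e^{-(\alpha-2\gamma)T_\theta}\big)e^{-\rho'(T-t)}.
\]
The prefactor tends to $0$ with $\theta$ and does not depend on $\Delta$.

Fix a small $\eta$, and let $h(t)=\eta^2e^{-\rho'(T-t)}$. Since $2\rho'>\alpha$, the second condition of \eqref{eq:env} holds. Fix $s\in(0,\frac12)$. If $|\theta|$ is smaller than some $\theta_s$, which does not depend on $\Delta$, then Proposition \ref{prop:thr}(b) applies to $\frac{1-s}{s}\,r$. So $\frac{1-s}s\,r-K|\theta'|^{1/\kappa}\in\mathcal K$. By convexity,
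\[
(1-s)f'-sK|\theta'|^{1/\kappa}=(1-s)f(\cdot-\Delta)+s\Big(\frac{1-s}s\,r-K|\theta'|^{1/\kappa}\Big)\in\mathcal K .
\]
By Theorem \ref{thm:ldp}(ii), $\Lambda_0((1-s)\theta')\le\lambda'+sK|\theta'|^{1/\kappa}$. We let $\lambda\downarrow\Lambda_0(\theta)$ and use the Lipschitz property of $G$. With $q=e^{-\rho\Delta_0}$, this gives
\[
G(q^j\theta)\le G(\theta)+Cs\qquad\text{for all }j\ge1\text{ and }0<|\theta|<\theta_s .
\]

Consequently, for every $\theta\ne0$, the upper limit of the sequence $G(q^j\theta)$ is at most its lower limit. So the convex functions $q^{-j/\kappa}\Lambda_0(q^j\theta)$ converge, locally uniformly, to a function $\Lambda_\infty$. It lies between two positive multiples of $|\theta|^{1/\kappa}$, and $\Lambda_\infty(q\theta)=q^{1/\kappa}\Lambda_\infty(\theta)$.

Since $\Lambda_\infty$ is superlinear, the Legendre transforms also converge locally uniformly:
\[
q^{-j/\kappa}J\big(\bar\varphi+q^{j(1-\kappa)/\kappa}x\big)\to\Lambda_\infty^*(x).
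\]
The last part of (iii) follows with $\Pi_\pm(\log x)=x^{-1/(1-\kappa)}\Lambda^*_\infty(\pm x)$. These functions have period $\frac{1-\kappa}\kappa\rho\Delta_0=(1-\kappa)\alpha\Delta_0$.\qed

\section{Proof of Corollary \ref{cor:split}}
\label{sec:split}

For a splitting tree, $\xi$ is dominated by a Poisson process of rate $b$, and $\mu(ds)=bP(V>s)ds$. So (A1)--(A3) hold, with $c(t)\le bt$. For $x>0$, the function $be^{-xs}P(V>s)$ is strictly decreasing as long as it is positive. Its integral against $\sin(ys)$ is therefore positive for every $y>0$. Hence $\alpha$ is the only root, and only case (i) of Theorem \ref{thm:crit} occurs.

{\bf Step 1: the frequency spectrum.} Define $\varphi(t)$ as $A(j,t)$ minus the sum of the same counts in the subtrees of the children of the ancestor. By telescoping, $Z_t^\varphi=A(j,t)$. An allele contributes to $\varphi(t)$ only if the ancestor transmitted it to a child or carries it at time $t$. So $|\varphi(t)|\le1+\xi[0,t]$. Each birth, death or mutation changes $A(j,t)$ by at most $2$. So (R2) holds with $\zeta$ equal to twice the counting measure of these events in one life.

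{\bf Step 2: the explicit formula.} Fix $\theta,\lambda>0$ and let $f(t)=\theta\one_{t<V}-\lambda$. For a locally bounded function $F>0$, put $y(t)=\exp(-b\int_0^t(F-1))$, with $y=1$ on $[-\infty,0]$. By the exponential formula for Poisson processes, $\log F$ solves \eqref{eq:nonlin} if and only if $F(t)y(t)=\E[e^{f(t)}y(t-V)]$. In that case, $y$ solves the linear equation
\begin{equation}
\label{eq:linear}
y'(t)=by(t)-b\,\E\big[e^{f(t)}y(t-V)\big]\quad\text{a.e.},\qquad y(0)=1 .
\end{equation}

Let $\psi_\lambda(s)=s-b+be^{-\lambda}\mathcal V(s)$. This is the Laplace exponent of the contour process \cite{L} of the tree in which each lifetime is made infinite with probability $1-e^{-\lambda}$. Its positive root $s_\lambda$ increases continuously from $\alpha$ to $b$ with $\lambda$. Let $\Phi$ be the associated scale function, so that $\hat\Phi=1/\psi_\lambda$. It satisfies $\Phi(0)=1$, and $e^{-s_\lambda t}\Phi(t)$ increases to a finite limit (see \cite{H} and \cite[Chapter 8]{Kyp}). By Laplace transform, the unique solution of \eqref{eq:linear} is
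\[
y(t)=\Phi(t)-be^{\theta-\lambda}\int_0^t\Phi(t-a)P(V>a)\,da .
\]
Therefore $y(t)/\Phi(t)$ is bounded below by, and converges to,
\[
D(\lambda)=1-be^{\theta-\lambda}\,\frac{1-\mathcal V(s_\lambda)}{s_\lambda}.
\]

If $\lambda>\Lambda(\theta)$, then $F=e^{u_f}$ is locally bounded. So $y>0$, and $D(\lambda)\ge0$. Conversely, suppose that $D(\lambda)>0$. Then $F(t)=\E[e^{f(t)}y(t-V)]/y(t)$ is at most $e^\theta/D(\lambda)$, and $\log F$ solves \eqref{eq:nonlin}. By Lemma \ref{lem:comp}, $u_f$ is bounded above, so $\lambda\ge\Lambda(\theta)$.

The function $D$ is continuous and increases strictly from $1-e^\theta$ to $1$. Hence $\Lambda(\theta)$ is its unique zero. The equations $\psi_\lambda(s)=0$ and $D(\lambda)=0$ give the announced formulas.\qed

\end{document}
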